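\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Bsp}{\dot{\mathcal{B}}^s_p(\gamma,r)}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\title[Differences and spaces of Besov-Sobolev type]
{A short proof of the characterization of Besov-Sobolev type spaces by differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dom\'inguez, Seeger, Street, Van Schaftingen and Yung characterized a Lorentz
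scale of Besov-Sobolev spaces by difference quotients of functions that are only
assumed to be measurable. We give a short proof of their theorem, for the full
range of parameters. An elementary averaging argument shows that a measurable
function with tempered $M$-th differences is itself tempered. This replaces
their indirect construction of a distribution from the differences and their use
of the theory of functional equations. The norm inequalities then follow from
$L^1$ and $L^\infty$ bounds for convolutions.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $d,M\ge1$ be integers and let $b\in\R$. For a measurable function
$f:\R^d\to\bbC$ and $h\ne0$ put
\begin{equation}\label{eq:diff}
\Delta_h^Mf(x)=\sum_{j=0}^M(-1)^{M-j}\binom Mj f(x+jh),
\qquad
\cQ_{M,b}f(x,h)=\frac{\Delta_h^Mf(x)}{|h|^b}.
\end{equation}
Weak type norms of such quotients, taken jointly in $(x,h)$, were shown in
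\cite{BVY,BSVY} to describe first order Sobolev spaces. Dom\'inguez, Seeger,
Street, Van Schaftingen and Yung \cite{DSSVY} treated all orders of smoothness
$0<s<M$. They identified the resulting classes with spaces defined by a
Littlewood-Paley decomposition, whose inhomogeneous versions go back to
Krepkogorski\u\i{} \cite{Kr}. Our purpose is to give a simpler proof of this
identification.

\subsection*{The spaces}
Let $\cS_\infty$ consist of the Schwartz functions all of whose moments vanish.
Its dual $\cS_\infty'$ is the space of tempered distributions modulo
polynomials. Fix a radial $\varphi\in C_c^\infty(\R^d)$, supported in
$\{3/4<|\xi|<7/4\}$, with $\sum_{k\in\Z}\varphi(2^{-k}\xi)=1$ for $\xi\neq0$.
Let $L_k$ be the operator with Fourier multiplier $\varphi(2^{-k}\xi)$. If
$f\in\cS_\infty'$, then $L_kf$ is a smooth function of polynomial growth. If
$\phi\in\cS_\infty$, then $\sum_kL_k\phi$ converges to $\phi$ in $\cS_\infty$.

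For $\gamma\in\R$ we use the measures $\mu_\gamma$ on $\R^d\times\Z$ and
$\nu_\gamma$ on $\R^d\times(\R^d\setminus\{0\})$ given by
\[
\int G\dif\mu_\gamma=\sum_{k\in\Z}2^{-k\gamma}\int G(x,k)\dif x,
\qquad
\dif\nu_\gamma=|h|^{\gamma-d}\dif x\dif h,
\]
and the Lorentz spaces $L^{p,r}$ built on them.

\begin{defn}[\cite{DSSVY}]
Let $s,\gamma\in\R$, $1<p<\infty$, $1\le r\le\infty$, and write
$P^bf(x,k)=2^{kb}L_kf(x)$. The space $\Bsp$ consists of all $f\in\cS_\infty'$
with
\[
\|f\|_{\Bsp}:=\|P^{s+\gamma/p}f\|_{L^{p,r}(\mu_\gamma)}<\infty.
\]
\end{defn}

\subsection*{The characterization by differences}
A measurable function $f$ is called \emph{tempered} if
$\int|f(x)|(1+|x|)^{-N}\dif x<\infty$ for some $N$. The result we shall prove is
\cite[Theorem 1.3]{DSSVY}.

\begin{theorem}\label{thm:main}
Let $0<s<M$, $1<p<\infty$, $1\le r\le\infty$, $\gamma\in\R$, and put
$b=s+\gamma/p$. The following hold with constants $C_1$, $C_2$ independent
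of~$f$.

\textup{(i)} For each $f\in\Bsp$ there is a tempered function $f_\circ$ such
that
\begin{equation}\label{eq:represents}
\inn f\phi=\int f_\circ(x)\phi(x)\dif x\quad\text{for all }\phi\in\cS_\infty
\end{equation}
and
\begin{equation}\label{eq:direct}
\|\cQ_{M,b}f_\circ\|_{L^{p,r}(\nu_\gamma)}\le C_1\|f\|_{\Bsp}.
\end{equation}
Any two such functions differ almost everywhere by a polynomial of degree less
than $M$.

\textup{(ii)} If $f:\R^d\to\bbC$ is measurable and
$\cQ_{M,b}f\in L^{p,r}(\nu_\gamma)$, then $f$ is tempered, its class in
$\cS_\infty'$ lies in $\Bsp$, and
\begin{equation}\label{eq:converse}
\|f\|_{\Bsp}\le C_2\|\cQ_{M,b}f\|_{L^{p,r}(\nu_\gamma)}.
\end{equation}
\end{theorem}

For $r=p$ the space is the homogeneous Besov space $\dot B^s_{p,p}$. For its
realizations and its description by differences of locally integrable functions
see Bourdaud \cite{Bo} and Moussai \cite{Mo}.

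The main difficulty in Theorem \ref{thm:main} is that the function in (ii) is
not known to be a distribution. The proof in \cite[\S\S2--3]{DSSVY}, which is
the only earlier one we know, deals with this indirectly. It builds an element
of $\cS_\infty'$ from the differences of $f$, applies (i) to that element, and
shows by an injectivity argument that the resulting tempered function equals $f$
up to a polynomial. The last step rests on theorems of Ger \cite{Ge} and
Ciesielski \cite{Ci} on functional equations, an identity for mixed differences,
and an induction on the dimension.

\subsection*{A criterion for temperedness}
We replace that entire argument by the following statement, whose proof uses
only \eqref{eq:diff} and Chebyshev's inequality.

\begin{theorem}\label{thm:tempered}
Let $f:\R^d\to\bbC$ be measurable. Suppose that for some $N\ge0$,
\begin{equation}\label{eq:D}
D(R):=\int_{|x|\le R}\int_{1\le|h|\le R}|\Delta_h^Mf(x)|\dif h\dif x=O(R^N),
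\qquad R\ge1.
\end{equation}
Then $f$ is tempered.
\end{theorem}

The proof combines two known devices. One is to solve \eqref{eq:diff} for $f(x)$
and to choose $h$ so that the other $M$ points avoid the small set where $|f|$
is large. This is the classical way to show that measurable solutions of
functional equations are locally bounded; see Kemperman \cite{Ke} and J\'arai
\cite{Ja}. The other is to use \eqref{eq:diff} repeatedly to carry an integral
bound from a set to a larger one, as Dai and Prymak \cite[\S2]{DP} do for
Whitney inequalities. Together they give a single inequality, \eqref{eq:key}
below, which yields both local integrability and polynomial growth.

The remaining steps adapt standard methods. For \eqref{eq:converse} we average
the differences over one annulus and divide by the symbol of the average, so the
partition of unity in \cite[\S2]{DSSVY} is not needed. Such division arguments
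go back at least to Shapiro \cite{Sh}. Closely related uses for averaged
differences are in Dai, Gogatishvili, Yang and Yuan \cite{DGYY} and in
Kolomoitsev \cite{Ko}. The estimate behind \eqref{eq:direct} is that of
\cite[Lemma 2.2]{DSSVY}, which we reprove by interpolating before summing.
Finally, $f_\circ$ is obtained by the usual subtraction of Taylor polynomials
(cf.\ \cite{FJ,Bo}), in place of the Hahn-Banach and Paley-Wiener theorems used
in \cite{DSSVY}.

\subsubsection*{Notation}
We write $|E|$ for Lebesgue measure, $\fint_E$ for the average over $E$, and
$B_R=\{x\in\R^d:|x|\le R\}$. The Fourier transform is
$\widehat f(\xi)=\int f(x)e^{-i\inn x\xi}\dif x$. Constants implicit in
$\lesssim$ and $\approx$ depend only on $d,M,s,p,r,\gamma$ and $\varphi$, while
those in $O(\cdot)$ may also depend on $f$.

\subsubsection*{Structure of the paper}
Theorem \ref{thm:tempered} is proved in \S\ref{sec:tempered}, and the two norm
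inequalities in \S\ref{sec:norms}. In \S\ref{sec:main} we construct $f_\circ$
and finish the proof of Theorem \ref{thm:main}.

\section{Temperedness: Proof of Theorem \ref{thm:tempered}}\label{sec:tempered}

Changing $f$ on a null set does not affect $D(R)$, so we may assume that $f$ is
a Borel function which is finite everywhere. Let $R\ge4M^2$ and put
\[
I(R)=\int_{B_R}|f|,\qquad \rho=1+\frac1M,\qquad v=|B_{R/M^2}|\ge4|B_1|.
\]
We claim that if $\lambda\ge0$ satisfies
\begin{equation}\label{eq:level}
|\{y\in B_R:|f(y)|>\lambda\}|\le\frac v{4M},
\end{equation}
then
\begin{equation}\label{eq:key}
I(\rho R)\le2^M\lambda\,|B_{\rho R}|+\frac2v\,D(3R).
\end{equation}

Fix $x\in B_{\rho R}$ and let $h$ range over the ball $-x/M+B_{R/M^2}$, which
has measure $v$. For $1\le j\le M$,
\[
|x+jh|\le\Big(1-\frac jM\Big)\rho R+\frac{jR}{M^2}
=\Big(1-\frac{j-1}M\Big)R\le R;
\]
in particular $|h|\le3R$. Discard those $h$ with $|h|<1$, and those with
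$|f(x+jh)|>\lambda$ for some $1\le j\le M$. By \eqref{eq:level} the discarded
set has measure at most
\[
|B_1|+\sum_{j=1}^Mj^{-d}\frac v{4M}\le\frac v2.
\]
For every remaining $h$, formula \eqref{eq:diff} gives
$|f(x)|\le2^M\lambda+|\Delta_h^Mf(x)|$. Averaging over these $h$ we get
\[
|f(x)|\le2^M\lambda+\frac2v\int_{1\le|h|\le3R}|\Delta_h^Mf(x)|\dif h,
\]
and integration over $x\in B_{\rho R}$ proves \eqref{eq:key}.

We use \eqref{eq:key} twice. Since $f$ is finite, \eqref{eq:level} holds for all
sufficiently large $\lambda$. Hence $I(\rho R)<\infty$, and $f$ is locally
integrable. Now Chebyshev's inequality shows that \eqref{eq:level} holds with
$\lambda=4MI(R)/v$. As $|B_{\rho R}|/v$ does not depend on $R$, we obtain
\[
I(\rho R)\le C\big(I(R)+R^N\big),\qquad R\ge4M^2,
\]
with $C$ independent of $R$. Thus the increasing function $J(R)=I(R)+R^N$
satisfies $J(\rho R)\le\rho^LJ(R)$ for some $L$ and all $R\ge4M^2$. Iteration
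gives $J(R)=O(R^L)$, and summing over dyadic annuli we conclude that
$\int|f(x)|(1+|x|)^{-L-1}\dif x<\infty$. \qed

\section{Norm inequalities}\label{sec:norms}

From now on $1<p<\infty$, $1\le r\le\infty$, $s,\gamma\in\R$ and
$b=s+\gamma/p$. We use the standard norm on $L^{p,r}$ (see \cite{Hu} and
\cite[\S5.2]{BL}), namely
\[
\|g\|_{L^{p,r}}=\big\|t^{\frac1p-1}K(t,g)\big\|_{L^r((0,\infty),\dif t/t)},
\]
where, with $g^*$ the nonincreasing rearrangement of $g$,
\[
K(t,g)=\int_0^tg^*=\inf_{g=g_0+g_1}\big(\|g_0\|_1+t\|g_1\|_\infty\big).
\]
Two familiar properties can be read off from these formulas.

\begin{lemma}\label{lem:lorentz}
Let $\mu,\nu$ be $\sigma$-finite measures and let $g\in L^{p,r}(\mu)$.

\textup{(i)} Suppose that a linear operator $T$ on $L^1(\mu)+L^\infty(\mu)$ maps
$L^q(\mu)$ to $L^q(\nu)$ with norm at most $\kappa_q>0$, for $q=1,\infty$. Then
\[
\|Tg\|_{L^{p,r}(\nu)}\le\kappa_1^{1/p}\kappa_\infty^{1-1/p}\|g\|_{L^{p,r}(\mu)}.
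\]

\textup{(ii)} For $u\in L^1(\mu)\cap L^\infty(\mu)$,
\[
\int|gu|\dif\mu\lesssim\|u\|_1^{1-1/p}\|u\|_\infty^{1/p}\|g\|_{L^{p,r}(\mu)}.
\]
\end{lemma}

\begin{proof}
Part (i) follows from $K(t,Tg)\le\kappa_1K(t\kappa_\infty/\kappa_1,g)$. In (ii),
for $u\ne0$, the integral is at most $\|u\|_\infty K(t,g)$ with
$t=\|u\|_1/\|u\|_\infty$. Since $K$ is nondecreasing in $t$, we have
$K(t,g)\lesssim t^{1-1/p}\|g\|_{L^{p,r}}$.
\end{proof}

Next we decompose the range of $h$. By the binomial theorem and the
Riemann-Lebesgue lemma, the smooth function
\[
m(\xi)=\fint_{1\le|h|<2}\big(e^{i\inn h\xi}-1\big)^M\dif h
\]
tends to $(-1)^M$ as $|\xi|\to\infty$. Fix $a\ge1$ so large that $m(a\xi)\ne0$
for all $\xi$ in the support of $\varphi$. The annuli
\[
A_k=\{h:a2^{-k}\le|h|<a2^{1-k}\},\qquad k\in\Z,
\]
partition $\R^d\setminus\{0\}$. On $A_k$ we have $2^k|h|\approx1$ and
$|h|^{\gamma-d}\approx2^{-k\gamma}/|A_k|$, so that
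\begin{equation}\label{eq:L1}
\|F\|_{L^1(\nu_\gamma)}\approx
\sum_{k\in\Z}2^{-k\gamma}\fint_{A_k}\|F(\cdot,h)\|_1\dif h.
\end{equation}

\begin{proposition}\label{prop:converse}
If $f$ is a tempered function with $\cQ_{M,b}f\in L^{p,r}(\nu_\gamma)$, then
$\|f\|_{\Bsp}\lesssim\|\cQ_{M,b}f\|_{L^{p,r}(\nu_\gamma)}$.
\end{proposition}

\begin{proof}
Let $\psi$ be the Schwartz function with
$\widehat\psi(\xi)=\varphi(\xi)/m(a\xi)$, the quotient being taken as $0$ off
the support of $\varphi$. Put $\psi_k=2^{kd}\psi(2^k\cdot)$. The map
$f\mapsto\fint_{A_k}\Delta_h^Mf\dif h$ is convolution with a compactly supported
measure whose Fourier transform is $m(a2^{-k}\xi)$. Hence
\[
L_kf=\psi_k*\fint_{A_k}\Delta_h^Mf\dif h.
\]
In other words $P^bf=S\cQ_{M,b}f$, where
\[
SF(\cdot,k)=\psi_k*\fint_{A_k}(2^k|h|)^bF(\cdot,h)\dif h.
\]
Since $\|\psi_k\|_1=\|\psi\|_1$, the operator $S$ is bounded from
$L^\infty(\nu_\gamma)$ to $L^\infty(\mu_\gamma)$ and, by \eqref{eq:L1}, from
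$L^1(\nu_\gamma)$ to $L^1(\mu_\gamma)$. Apply Lemma \ref{lem:lorentz}(i).
\end{proof}

For the other direction fix a Schwartz function $\Phi$ with
$\widehat\Phi\varphi=\varphi$, and put $\Phi_k=2^{kd}\Phi(2^k\cdot)$. Then
$L_kf=\Phi_k*L_kf$.

\begin{proposition}\label{prop:direct}
If $0<s<M$ and $f\in\Bsp$, then
\[
\Big\|\sum_{k\in\Z}|\cQ_{M,b}L_kf|\Big\|_{L^{p,r}(\nu_\gamma)}
\lesssim\|f\|_{\Bsp}.
\]
\end{proposition}

\begin{proof}
For $n\in\Z$ define an operator $T_n$ by
\[
T_nG(\cdot,h)=(2^k|h|)^{-b}\,(\Delta_h^M\Phi_k)*G(\cdot,k)
\qquad\text{if }h\in A_{k-n}.
\]
For fixed $h$, the index $k$ runs through $\Z$ as $n$ does. Therefore
\begin{equation}\label{eq:regroup}
\sum_{k\in\Z}|\cQ_{M,b}L_kf|=\sum_{n\in\Z}|T_nP^bf|.
\end{equation}
By \eqref{eq:diff} and $M$ applications of the fundamental theorem of calculus,
\[
\|\Delta_h^M\Phi_k\|_1=\|\Delta_{2^kh}^M\Phi\|_1\lesssim\min\{1,(2^k|h|)^M\}.
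\]
As $2^k|h|\approx2^n$ on $A_{k-n}$, the convolution kernels in $T_n$ have $L^1$
norm $\lesssim c_n:=2^{-nb}\min\{1,2^{nM}\}$. Thus
$\|T_nG\|_\infty\lesssim c_n\|G\|_\infty$ and, by \eqref{eq:L1},
\[
\|T_nG\|_{L^1(\nu_\gamma)}
\lesssim c_n\sum_{k\in\Z}2^{-(k-n)\gamma}\|G(\cdot,k)\|_1
=2^{n\gamma}c_n\|G\|_{L^1(\mu_\gamma)}.
\]
By Lemma \ref{lem:lorentz}(i), $T_n$ maps $L^{p,r}(\mu_\gamma)$ to
$L^{p,r}(\nu_\gamma)$ with norm at most a constant times
\[
2^{n\gamma/p}c_n=\min\{2^{-ns},2^{n(M-s)}\}.
\]
These numbers are summable since $0<s<M$. The assertion follows from
\eqref{eq:regroup} by the triangle inequality and monotone convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{\it Part (i): Existence}
By homogeneity we may assume $\|f\|_{\Bsp}\le1$. Let
$u\in L^1(\R^d)\cap L^\infty(\R^d)$ and $k\in\Z$. Apply Lemma
\ref{lem:lorentz}(ii) to $P^bf$ and the function that equals $u$ on
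$\R^d\times\{k\}$ and vanishes elsewhere. After division by $2^{k(b-\gamma)}$
this reads
\begin{equation}\label{eq:one-level}
\int|L_kf|\,|u|\dif x\lesssim2^{-ks}\|u\|_1^{1-1/p}\|u\|_\infty^{1/p}.
\end{equation}
Put $w(x)=(1+|x|)^{-M-d-1}$. Taking first $u=w$, and then
$u=(\partial^\alpha\Phi_k)(x-\cdot)$ with $|\alpha|=M$, we get
\[
\|L_kf\|_{L^1(w)}\lesssim2^{-ks},
\qquad
\|\partial^\alpha L_kf\|_\infty\lesssim2^{k(M-s+d/p)}.
\]
Let $\tau_k$ be the Taylor polynomial of order $M-1$ of $L_kf$ at the origin.
Since $|x|^Mw$ is integrable, the second bound and Taylor's formula give
$\|L_kf-\tau_k\|_{L^1(w)}\lesssim2^{k(M-s+d/p)}$. As $0<s<M$, the series
\[
f_\circ=\sum_{k\ge0}L_kf+\sum_{k<0}(L_kf-\tau_k)
\]
converges absolutely in $L^1(w)$, hence also almost everywhere, and $f_\circ$ is
tempered.

If $\phi\in\cS_\infty$, then $\phi/w$ is bounded and $\int\tau_k\phi=0$. Since
$\varphi$ is even, it follows that
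\[
\int f_\circ\phi=\sum_{k\in\Z}\int(L_kf)\,\phi
=\sum_{k\in\Z}\inn f{L_k\phi}=\inn f\phi,
\]
which is \eqref{eq:represents}. Moreover $\Delta_h^M\tau_k=0$, so
$\cQ_{M,b}f_\circ=\sum_k\cQ_{M,b}L_kf$ almost everywhere. Thus
\eqref{eq:direct} follows from Proposition \ref{prop:direct}.

\subsection{\it Part (i): Uniqueness}
The difference of two choices of $f_\circ$ annihilates $\cS_\infty$. It is
therefore almost everywhere equal to a polynomial $q$, and
$\cQ_{M,b}q\in L^{p,r}(\nu_\gamma)$. In particular the sets
$\{|\cQ_{M,b}q|>1/n\}$, $n=1,2,\dots$, have finite $\nu_\gamma$-measure. By
Fubini's theorem, almost every $h$ has the property that
\[
|\{x:|\Delta_h^Mq(x)|>\varepsilon\}|<\infty\quad\text{for all }\varepsilon>0.
\]
A nonzero polynomial is bounded away from zero on a set of infinite measure,
namely far out in a narrow cone around a direction in which its leading
homogeneous part does not vanish. Hence $\Delta_h^Mq=0$ for almost every $h$,
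and by continuity for every $h$. Then
$\inn h\nabla^Mq=\lim_{t\to0}t^{-M}\Delta_{th}^Mq=0$ for all $h$, so $q$ has
degree less than $M$.

\subsection{\it Part (ii)}
Let $R\ge1$. Put $u(x,h)=|h|^{b+d-\gamma}$ if $|x|\le R$ and $1\le|h|\le R$, and
$u(x,h)=0$ otherwise. With $D(R)$ as in \eqref{eq:D},
\[
D(R)=\int|\cQ_{M,b}f|\,u\dif\nu_\gamma,
\]
while $\|u\|_{L^1(\nu_\gamma)}\lesssim R^{2d+|b|}$ and
$\|u\|_\infty\le R^{|b+d-\gamma|}$. By Lemma \ref{lem:lorentz}(ii), $D(R)$ grows
at most polynomially. So $f$ is tempered by Theorem \ref{thm:tempered}, and
Proposition \ref{prop:converse} gives \eqref{eq:converse}. \qed

\begin{remark}
The proof of (ii) uses neither (i) nor the condition $0<s<M$. Part (ii) thus
holds for every real $s$, including the endpoints $s=0$ and $s=M$.
\end{remark}

\begin{remark}
Suppose that $f$ is measurable and $\Delta_h^Mf(x)=0$ for almost every $(x,h)$.
By (ii), $f$ is a tempered function representing $0\in\cS_\infty'$. By the
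uniqueness in (i), it is almost everywhere a polynomial of degree less than $M$.
This is \cite[Lemma 3.6]{DSSVY}, the step for which the results on functional
equations are needed in that paper. Here it is a consequence of the theorem.
\end{remark}

\end{document}
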